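\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tdeg}{tr.deg}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Cv}{\mathbb{C}_v}
\newcommand{\ks}{K^{\mathrm{sep}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
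\newcommand{\cU}{\mathcal{U}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\ps}[1]{[\![#1]\!]}

\title{On the values of $v$-adic periods of $t$-motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $v$-adic periods of a $t$-motive are power series, and Mishiba proved that their transcendence degree is the dimension of the Galois group of the motive. We prove the same equality for their values at $t=\theta$, over $k=\Fq(\theta)$, for almost every embedding $\bar k\to\Cv$. For motives of Carlitz type, such as those of multizeta values, it holds for every embedding. For a Drinfeld module it can fail on a dense set of embeddings. Over the completion $k_v$, the transcendence degree is always the dimension of the local monodromy group. We also disprove Mishiba's conjectural $v$-adic ABP-criterion and prove a corrected form in every rank.
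\end{abstract}

\tableofcontents

\section{Introduction}
Fix a finite field $\Fq$ of characteristic $p$, independent variables $\theta$ and $t$, and a monic irreducible polynomial $v\in\Fq[t]$ of degree $d$. Set $k:=\Fq(\theta)$. For a rigid analytically trivial $t$-motive, Papanikolas \cite{Papa} proved two equalities. The dimension of the Galois group is the transcendence degree of the period matrix as a matrix of functions of $t$, and it is also the transcendence degree of the value of this matrix at $t=\theta$. The second equality, which gives the arithmetic applications, rests on the ABP-criterion \cite{ABP}. Mishiba \cite[Theorem 1.1]{Mish} proved the $v$-adic version of the first equality. With a view to the second, he conjectured a $v$-adic ABP-criterion and proved it in rank one. In this paper we pass from the functions to their values in every rank.

Fix a root $\lambda\in\bar k$ of $v$, and set
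$$\F:=\Fq(\lambda),\qquad z:=t-\lambda,\qquad \zeta:=\theta-\lambda,\qquad F_v:=\F\ls{z}.$$
Thus $F_v$ is the completion of $\Fq(t)$ at $v$, and $t=\theta$ means $z=\zeta$. Let $\sigma$ be the map on $\bar k[t]$ which raises coefficients to the $q$-th power. Then $\tau:=\sigma^d$ fixes $z$ and extends to $\bar k\ls{z}$.

Let $K$ be a finite extension of $k(\lambda)$. By a \textit{$t$-motive} $M$ over $K$ we mean a free $K[t]$-module with a $\sigma$-semilinear map whose matrix $\Phi\in\Mat_r(K[t])$ has determinant $c(t-\theta)^s$ with $c\in K^\times$. We assume nothing about reduction or uniformizability. A \textit{period matrix} of $M$ is a matrix $\Psi\in\GL_r(\ks\ls{z})$ such that
\begin{equation}\label{eq_main}
\tau\Psi=\Theta\Psi,\qquad \Theta:=\sigma^{d-1}(\Phi)\cdots\sigma(\Phi)\Phi .
\end{equation}
These are exactly the components at $\lambda$ of the $v$-adic period matrices of \cite{Mish}. The group $G_K:=\Aut(\bar k/K)$ acts by $g\Psi=\Psi A_g$ with $A_g\in\GL_r(F_v)$. Let $\Gamma$ be the Zariski closure of $\{A_g\}$. Enlarging $K$ does not change its identity component, which is that of Mishiba's Tannakian group $\Gamma_M$ (\cite[Theorem 1.1 and Proposition 5.14]{Mish}). His equality reads
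$$\tdeg_{K\ls{z}}K\ls{z}(\Psi)=\dim\Gamma .$$
Since $\Psi$ is unique only up to $\GL_r(F_v)$, it may involve arbitrary transcendental constants. We call $\Psi$ \textit{normalized} if $\tdeg_{k(t)}k(t)(\Psi)=\dim\Gamma$. Every $M$ has a normalized period matrix, and every rigid analytic trivialization gives one (Proposition \ref{norm}).

Let $k_v$ be the completion of $k$ at $v(\theta)$, and $\Cv$ a completed algebraic closure of $k_v$. Let $\cI$ be the set of $k$-embeddings $\iota:\bar k\to\Cv$ with $|\iota(\zeta)|<1$. Every embedding satisfies this condition for exactly one root $\lambda$. For $f=\sum a_iz^i\in\bar k\ls{z}$ we set $f^\iota:=\sum\iota(a_i)z^i$, so that $f^\iota(\zeta)$ is the value at $t=\theta$. The set $\cI$ is a torsor under $G_{k(\lambda)}$, and so has a Haar measure. \textit{Almost all} will mean all outside a countable union of closed sets of measure zero. Let $\Gamma_\iota\subset\Gamma$ be the Zariski closure of the image of the decomposition group of $\iota$.

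Finally, we say that $M$ is \textit{of Carlitz type} if there are integers $0\le n_1\le\dots\le n_r$ such that
$$\Phi=(u_{ij})\cdot\mathrm{diag}\bigl((t-\theta)^{n_1},\dots,(t-\theta)^{n_r}\bigr),$$
where $u_{ij}\in K[t]$, $u_{ii}=1$, and $u_{ij}=0$ whenever $i\ne j$ and $n_i\le n_j$. The motives of Carlitz multiple polylogarithms and of multizeta values are of this type. The main result is the following (see Lemma \ref{conv}, Theorems \ref{local}, \ref{almost} and \ref{every}, and Proposition \ref{drinfeld}).

\begin{theo}\label{main}
Let $\Psi$ be a period matrix of a $t$-motive $M$. Then $\Psi^\iota(\zeta)$ converges and is invertible for every $\iota\in\cI$.

$(1)$ For every $\iota\in\cI$ we have $\tdeg_{k_v}k_v(\Psi^\iota(\zeta))=\dim\Gamma_\iota$.

$(2)$ If $\Psi$ is normalized, then for almost all $\iota\in\cI$ we have
\begin{equation}\label{eq_gpc}
\tdeg_k k(\Psi^\iota(\zeta))=\dim\Gamma .
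\end{equation}

$(3)$ If $\Psi$ is normalized and $M$ is of Carlitz type, then \eqref{eq_gpc} holds for every $\iota\in\cI$.

$(4)$ In $(2)$, ``almost all'' cannot be replaced by ``all''. For $v=t$ there is a Drinfeld module of rank two such that, for each of its period matrices, \eqref{eq_gpc} fails on a dense subset of $\cI$.
\end{theo}

If $\Psi$ is not normalized, (2) and (3) hold with $\ge$ in \eqref{eq_gpc}. For a general $M$ and a normalized $\Psi$, we do not determine the transcendence degree over $k$ at the exceptional embeddings; it lies between $\dim\Gamma_\iota$ and $\dim\Gamma$.

We also settle Conjecture 6.3 of \cite{Mish}, which predicts that linear relations over $k_v$ among the values lift to relations over $k[t]_v:=\varprojlim k[t]/v^n$. It is false for every $v$, already for the formal polylogarithms of that paper (Proposition \ref{false}). However, a relation always lifts to power series with bounded coefficients in the local field, and it lifts to $K\ps{z}$ exactly when it holds at all conjugate embeddings (Theorem \ref{crit}). For a rigid analytic trivialization, relations over $\bar k$ lift to $\bar k[t]$ whenever \eqref{eq_gpc} holds (Corollary \ref{lift}).

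Since \cite{Mish}, $v$-adic transcendence theory has mostly dealt with a different kind of period, coming from the crystalline--de Rham comparison \cite{HaKi}. Chen \cite{Chen} proved a $v$-adic ABP-criterion for entire functions. Chang, Wei and Yu \cite{CWY} determined the algebraic relations among the crystalline periods of Carlitz motives with complex multiplication. Tsui \cite{Tsui} and Matsuzuki \cite{Mats} obtained linear and algebraic independence results for $v$-adic multiple polylogarithms, the latter for $d=1$. All these numbers are algebraic over $k_v$. The values studied here are in general transcendental over $k_v$, and our series are in general not entire, so Chen's criterion does not apply to them.

Several of our ideas have earlier sources. The use of a sufficiently general embedding in (2) is due to Andr\'e \cite{An90,An23} for Fontaine's $p$-adic periods. Part (1) follows the pattern of Fontaine's theory; compare Asai's use of the local Galois image for mixed Tate motives \cite{Asai}. Lemma \ref{frac}(2) is a form of Tamagawa's computation with his period ring, as worked out by Stalder \cite{Stal}. Part (3) needs a transcendence argument. Its auxiliary function, which vanishes at a Frobenius root of $\zeta$, is modelled on \cite{ABP} and on Mahler's method.

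In Section \ref{sec_frob} we study the size of the solutions of Frobenius equations. In Section \ref{sec_crit} we prove the criterion and part (1), and disprove the conjecture. In Section \ref{sec_gamma} we prove parts (2) and (4), and in Section \ref{sec_car} part (3). In Section \ref{sec_log} we deduce a $v$-adic analogue of Papanikolas's theorem on Carlitz logarithms.

\section{Notations and terminology}
\subsection{Table of symbols}
\begin{tabular}{lcp{25em}}
$Q$, $F$ & := & $q^d$ and $\F(z)$ \\
$\delta$ & := & $\prod_{j=0}^{d-1}(t-\theta^{q^j})$, which is $z-\zeta$ times a unit of $\F\ps{z,\zeta}$ \\
$w$ & := & the place of $K$ given by $\iota$, and its normalized valuation \\
$K_w$ & := & the closure $\F_w\ls{\pi}$ of $\iota(K)$, with $\pi\in K$ a uniformizer \\
$D_\iota$ & := & the decomposition group of $\iota$ in $G_K$ \\
$\cB$ & := & $\F_w\ps{z,\pi}[1/z\pi]$, the ring of series in $K_w\ls{z}$ with bounded coefficients \\
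$\cA$, $E$ & := & the subring $K\otimes_\F F_v$ of $K\ls{z}$, and its fraction field
\end{tabular}

\medskip
All $\iota\in\cI$ agree on $k(\lambda)$, so we write $k_v=\F\ls{\zeta}$. Evaluation at $\zeta$ is an isomorphism $F_v\to k_v$. We call a series \textit{bounded} if its coefficients are bounded. Solutions of equations are column vectors, and linear relations are row vectors.

\subsection{Action}
Endomorphisms act on vectors and matrices entrywise. If $f$ is a polynomial, $f^\tau$ is obtained by applying $\tau$ to its coefficients.

\begin{lemm}\label{descent}
Let $H$ be a set of endomorphisms of a field $L$. Every $H$-stable subspace of $L^r$ has a basis with entries in the fixed field $L^H$.
\end{lemm}

\begin{proof}
The basis in reduced echelon form is unique, so it is fixed by $H$.
\end{proof}

\subsection{Specialization}\label{ss_spec}
The rings $K[z]$, $\cB$ and $\cA$ are Dedekind domains; the last is a localization of the ring of a smooth affine curve over $F_v$. Evaluation at $\zeta$ maps them onto $K$, $K_w$ and $K_w$. If $R$ is one of them and $N\subset\Frac(R)^r$ is a subspace, then $N\cap R^r$ is a direct summand of $R^r$. Hence its values at $\zeta$ form a vector space of dimension $\dim N$.

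\subsection{Hilbert functions}
For a matrix $x$, let $x^{[n]}$ be the column of all monomials of degree at most $n$ in its entries. The span of these monomials over a field $L$ has dimension of order $n^{\tdeg_LL(x)}$. For a set $S$ of matrices over a field, let $h_S(n)$ be the rank of $\{x^{[n]}\mid x\in S\}$. This is the Hilbert function of the Zariski closure $\bar S$, so it has order $n^{\dim\bar S}$. It is unchanged by field extension and by multiplying $S$ by an invertible matrix.

\section{Frobenius equations}\label{sec_frob}
\subsection{Solutions}
\begin{defi}
A \textit{system} is a matrix $\Theta\in\Mat_r(K[z])$ whose determinant is a non-zero constant times a power of $\delta$. A \textit{solution} is a column $\psi$ of Laurent series in $z$ with $\tau\psi=\Theta\psi$.
\end{defi}

The matrix in \eqref{eq_main} is a system. For any system, $\Theta(0)$ is invertible. Hence there is a fundamental matrix $\Psi\in\GL_r(\ks\ps{z})$: Lang's theorem gives the constant term, and Artin--Schreier equations give the others. For any field $L\supset\ks$ we have $L\ls{z}^\tau=F_v$, so the solutions in $L\ls{z}^r$ are the vectors $\Psi b$ with $b\in F_v^r$. Direct sums and symmetric powers of systems are systems. Therefore $\Psi^{[n]}$ is a solution of a system.

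\begin{lemm}\label{conv}
$(1)$ Fix a non-archimedean absolute value on $\bar k$, and let $\|\cdot\|$ be the supremum of the absolute values of all coefficients. Every solution satisfies $\|\psi\|\le\|\Theta\|^{1/(Q-1)}$.

$(2)$ For every fundamental matrix $\Psi$ and every $\iota\in\cI$, the matrix $\Psi^\iota$ converges for $0<|z|<1$, and $\Psi^\iota(\zeta)$ is invertible.
\end{lemm}

\begin{proof}
(1) Write $\psi=\sum a_iz^i$ and $m_i:=\max_{j\le i}|a_j|$. The equation gives $m_i^Q\le\|\Theta\|m_i$.

(2) Convergence follows from (1). For the rest we use the rank one argument of \cite[Section 6]{Mish}. The series $f:=\det\Psi^\iota$ satisfies $f(x)^Q=(\det\Theta^\iota)(x^Q)f(x^Q)$, and $\delta(\zeta^{Q^j})\ne0$ for $j\ge1$. If $f(\zeta)=0$, then $f$ vanishes at every $\zeta^{Q^j}$. These points tend to $0$, which forces $f=0$, a contradiction.
\end{proof}

For $g\in G_K$ we have
\begin{equation}\label{eq_conj}
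\Psi^{\iota g}(\zeta)=(g\Psi)^\iota(\zeta)=\Psi^\iota(\zeta)A_g(\zeta).
\end{equation}
If $g\in D_\iota$, then $\iota g=\gamma\iota$ for a continuous automorphism $\gamma$ of $\Cv$ over $K_w$. Hence a relation over $K_w$ among values at $\iota$ also holds at $\iota g$.

Fix $\Omega\in\ks\ps{z}^\times$ with $\tau\Omega=\delta\Omega$, and define $\chi:G_K\to F_v^\times$ by $g\Omega=\chi(g)\Omega$. The action of $\tau$ on $\cB$ extends to $\F_w\ls{z}\ls{\pi}$, with $\tau\pi=\pi^Q$.

\begin{lemm}\label{omega}
For $m>0$, the equation $\tau f=\delta^mf$ has no non-zero solution in $\F_w\ls{z}\ls{\pi}$. The group $\chi(D_\iota)$ contains an element of infinite order.
\end{lemm}

\begin{proof}
With respect to $\pi$, the leading coefficient of $\tau f/f$ has $z$-order $0$, and that of $\delta^m$ has $z$-order $m$. This proves the first assertion. If $\chi(D_\iota)$ were torsion, it would lie in $\F^\times$. Then $(\Omega^\iota)^{Q-1}\in\cB$, contrary to the first assertion.
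\end{proof}

\subsection{Quotients of bounded series}
We call a series in $\ks\ls{z}$ \textit{globally bounded} if it is bounded at every place of $\ks$, and is integral at all places above all but finitely many places of $K$. These series form a $G_K$-stable ring. It contains $\cA$ and, by Lemma \ref{conv}, the entries of all solutions.

\begin{lemm}\label{frac}
$(1)$ If $h\in K_w\ls{z}$ is a quotient of bounded series in $\Cv\ls{z}$, then $h\in\Frac\cB$. The same holds at every place of $K$.

$(2)$ If $h\in K\ls{z}$ is a quotient of globally bounded series, then $h\in E$.
\end{lemm}

\begin{proof}
(1) Let $hf_1=f_2$ with $f_1\ne0$. By the Hahn--Banach theorem over the local field $K_w$, there is a bounded $K_w$-linear map $\ell:\Cv\to K_w$ which is non-zero on some coefficient of $f_1$. Applying it to all coefficients gives $h\,\ell(f_1)=\ell(f_2)$.

(2) At all but finitely many places, the numerator and denominator are integral and the lowest coefficient of the denominator is a unit. There $h$ is integral. Let $u$ be one of the remaining places of $K$, with residue field $\F_u$ and uniformizer $\pi_u\in K$. By (1) there is $f\in\F_u\ps{z,\pi_u}$, not divisible by $z$, such that $fh$ is bounded at $u$. By Weierstrass preparation we may assume $f\in\F_u\ps{z}[\pi_u]$. The product $a_u$ of the conjugates of $f$ under $\Gal(\F_u/\F)$ lies in $\F\ps{z}[\pi_u]\subset\cA$, and $a_uh$ is bounded at $u$. Thus $h\prod_ua_u$ is globally bounded. Its coefficients lie in one Riemann--Roch space of $K$, which has finite dimension over $\F$. So it belongs to $\cA$.
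\end{proof}

\section{$v$-adic criterion}\label{sec_crit}
\subsection{Linear relations}
\begin{theo}\label{crit}
Let $\psi$ be a solution of a system of rank $r$, and let $\iota\in\cI$. Let $W_\iota$ and $W$ be the $F_v$-spans of $D_\iota\psi$ and $G_K\psi$.

$(1)$ The entries of $\psi^\iota(\zeta)$ span a $K_w$-space of dimension $\dim W_\iota$. If $\rho\in K_w^r$ and $\rho\psi^\iota(\zeta)=0$, then there is a bounded $P\in K_w\ps{z}^r$ with $P\psi^\iota=0$ and $P(\zeta)=\rho$.

$(2)$ The entries of $\psi$ span a space of dimension $\dim W$ over $E$, and also over $K\ls{z}$.

$(3)$ Let $\rho\in K_w^r$. There is $P\in K\ps{z}^r$ such that $P\psi=0$ and $P^\iota(\zeta)$ converges to $\rho$ if and only if $\rho\psi^{\iota g}(\zeta)=0$ for all $g\in G_K$.
\end{theo}

\begin{proof}
An $m$-dimensional $F_v$-space of solutions has the form $\Psi W_0$ with $W_0\subset F_v^r$. So it has rank $m$ over $\Cv\ls{z}$. By Lemma \ref{conv}(2), its values at $\zeta$ also have rank $m$ over $\Cv$.

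(1) Set $m:=\dim W_\iota$, and let $L$ be the fraction field of the ring of bounded series in $K_w^{\mathrm{sep}}\ls{z}$. The annihilator of $(W_\iota)^\iota$ in $L^r$ has dimension $r-m$ and is stable under $\Gal(K_w^{\mathrm{sep}}/K_w)$. By Lemmas \ref{descent} and \ref{frac}(1), it has a basis over $\Frac\cB$. By Subsection \ref{ss_spec}, the values at $\zeta$ of its elements in $\cB^r$ form an $(r-m)$-dimensional space of $K_w$-relations of $\psi^\iota(\zeta)$. On the other hand, every $K_w$-relation of $\psi^\iota(\zeta)$ kills the values of all of $W_\iota$, and these have rank $m$. So there are no other relations. Multiplying a lift by a power of $z/\zeta$ removes its pole at $z=0$.

(2) Argue in the same way with $W$, $G_K$ and the globally bounded series. By Lemma \ref{frac}(2), the annihilator of $W$ has a basis over $E$. A relation of $\psi$ over $K\ls{z}$ kills all of $W$. So the relations over $E$, and those over $K\ls{z}$, form spaces of dimension $r-\dim W$.

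(3) If $P$ exists, then $P\cdot g\psi=0$ for all $g$, and we evaluate at $\zeta$. Conversely, by (2) the values of the relations in $\cA^r$ form a $K_w$-space of dimension $r-\dim W$. This space kills the values of $W$, so it is their whole annihilator and contains $\rho$. We remove the pole of the lift as in (1).
\end{proof}

\subsection{Algebraic relations}
From now on $\Psi$ is a period matrix of a $t$-motive $M$.

\begin{theo}\label{local}
The entries of $\Psi^\iota(\zeta)^{[n]}$ span a $K_w$-space of dimension $h_{\Gamma_\iota}(n)$. The entries of $\Psi^{[n]}$ span a space of dimension $h_\Gamma(n)$ over $E$ and over $K\ls{z}$. In particular,
$$\tdeg_{k_v}k_v(\Psi^\iota(\zeta))=\dim\Gamma_\iota,\qquad \tdeg_EE(\Psi)=\dim\Gamma .$$
Moreover, $E(\Psi)/E$ is separable.
\end{theo}

\begin{proof}
Apply Theorem \ref{crit} to $\psi=\Psi^{[n]}$. The dimension of $W_\iota$ is the rank of the vectors $(\Psi A_g)^{[n]}$ for $g\in D_\iota$, which is $h_{\Gamma_\iota}(n)$. Likewise $\dim W=h_\Gamma(n)$. Comparing dimensions, we see that over any field containing $\ks\ls{z}$, the ideal of relations of $\Psi$ over $E$ generates the ideal of the set $\{\Psi A_g\mid g\in G_K\}$. That ideal is radical, which proves separability.
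\end{proof}

\subsection{Mishiba's conjecture}
In \cite[Conjecture 6.3]{Mish}, the matrix $\Phi$ has entries in $k[t]$, and $\psi$ is a solution of $\sigma\psi=\Phi\psi$ over $k^{\mathrm{sep}}[t]_v=\prod_\lambda k^{\mathrm{sep}}\ps{t-\lambda}$. One embedding is fixed for each of the $d$ roots $\lambda$, so each entry of $\psi$ has a value at $t=\theta$ in $\Cv^d$. The conjecture states that every $k_v$-linear relation among these values is the value of a relation over $k[t]_v$.

Take distinct monic primes $p_1,\dots,p_m\ne v(\theta)$ of $\Fq[\theta]$, and set $\alpha_j:=1/p_j$. Choose a unit $\Omega$ and elements $y_j$ of $k^{\mathrm{sep}}[t]_v$ with
$$\sigma\Omega=(t-\theta)\Omega,\qquad \sigma y_j=y_j+\alpha_j^q(t-\theta)\Omega .$$
Thus $y_j/\Omega$ is the formal polylogarithm $L_{\alpha_j,1}$ of \cite{Mish}. The associated motive has the period matrix $\Psi=\left(\begin{smallmatrix}\Omega&0\\ y&I_m\end{smallmatrix}\right)$.

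\begin{prop}\label{false}
For this motive $\dim\Gamma=m+1$, but $y_j^\iota(\zeta)\in k_v$ for all $j$, $\lambda$ and $\iota$. The conjecture fails for every $v$ and every choice of embeddings.
\end{prop}

\begin{proof}
We work in the component at $\lambda$, with $K=k(\lambda)$. Put $\delta_i:=\prod_{l<i}(t-\theta^{q^l})$. Then $\tau y_j-y_j=b_j\Omega$, where $b_j:=\sum_{i=1}^d\alpha_j^{q^i}\delta_i$. The series
$$f_j:=-\sum_{n\ge0}\delta\,\tau(\delta)\cdots\tau^{n-1}(\delta)\,\tau^n(b_j)$$
converges in $\F\ps{z,\zeta}$, is divisible by $z-\zeta$, and satisfies $\delta\,\tau f_j=f_j+b_j$. Hence $y_j^\iota-f_j\Omega^\iota$ is fixed by $\tau$ and lies in $F_v$. This gives $y_j^\iota(\zeta)\in k_v$.

Next consider a place above $p_j$. The coefficients of $\Omega$ and of the $y_i$ with $i\ne j$ are unramified there, since they are obtained by successively solving equations $X^Q-uX=a$ with $u$ a unit and $a$ integral. On the other hand, $y':=y_j-\alpha_j\Omega$ satisfies $\tau y'-y'=\Omega\sum_{i=0}^{d-1}\alpha_j^{q^i}\delta_i$. The constant term of the right side has valuation $-q^{d-1}$, so that of $y'$ has valuation $-1/q$. Thus some element of inertia moves $y_j$ and fixes $\Omega$ and the other $y_i$. It gives a non-zero point of the $j$-th factor of the unipotent group $\mathbb{G}_a^m$. Conjugation by $A_g^{-1}$ multiplies this point by $\chi(g)$, which takes infinitely many values. Hence $\Gamma\supset\mathbb{G}_a^m$ and $\dim\Gamma=m+1$.

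By Theorem \ref{local}, the entries of $\psi=(\Omega,y_1,\dots,y_m)^{\mathrm{tr}}$ satisfy no non-zero relation over $k[t]_v$. If $m=d+1$, the values of $y_1,\dots,y_m$ lie in $k_v^d$ and so satisfy a non-zero relation over $k_v$.
\end{proof}

\section{The group $\Gamma$ and the values of periods}\label{sec_gamma}
\subsection{Normalized period matrices}
Let $Z$ be an $r\times r$ matrix of variables and $T$ one more variable. The next lemma is a standard torsor argument (cf.\ \cite[Proposition 4.8]{Mish}).

\begin{lemm}\label{torsor}
Let $\mathcal Y\subset\GL_r\times\mathbb A^1$ be a closed subscheme over $K(z)$ whose ideal is stable under $f(Z,T)\mapsto f^\tau(\Theta Z,T)$. Then the scheme $\Psi^{-1}\mathcal Y$ over $\ks\ls{z}$ is defined over $F_v$ and is stable under left multiplication by every $A_g$. The same holds without the factor $\mathbb A^1$. In particular, $\dim\mathcal Y\ge\dim\Gamma$ if $\mathcal Y\ne\emptyset$.
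\end{lemm}

\begin{proof}
The ideal of $\Psi^{-1}\mathcal Y$ is spanned by the functions $f(\Psi Z,T)$, so it is stable under the action of $\tau$ on coefficients. By Lemma \ref{descent}, applied to finite-dimensional pieces, it is defined over $F_v$. It is therefore stable under the action of $g\in G_K$ on coefficients, which sends $f(\Psi Z,T)$ to $f(\Psi A_gZ,T)$.
\end{proof}

Let $\mathbb T$ be the Tate algebra in $t$ over $\mathbb C_\infty$, and fix an embedding $\bar k\subset\mathbb C_\infty$. A \textit{rigid analytic trivialization} of $M$ is a matrix $\Psi\in\GL_r(\mathbb T)$ with $\sigma\Psi=\Phi\Psi$. Its expansion in $z$ solves \eqref{eq_main}, so we regard it as a period matrix.

\begin{prop}\label{norm}
Set $L:=K(z)(\Psi)$ and $F_1:=L\cap F_v$.

$(1)$ The fields $L$ and $E$ are linearly disjoint over $KF_1$, and
$$\tdeg_{K(z)}L=\dim\Gamma+\tdeg_FF_1 .$$

$(2)$ If $\Psi$ is a rigid analytic trivialization, then $F_1=F$ and $\Psi$ is normalized.

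$(3)$ Every $t$-motive has a normalized period matrix.
\end{prop}

\begin{proof}
(1) The field $L$ is $\tau$-stable, and so is the space of $L$-linear relations among finitely many elements of $F_v$. By Lemma \ref{descent}, $L$ and $F_v$ are linearly disjoint over $F_1$. Hence $L$ and $E=KF_v$ are linearly disjoint over $KF_1$, and $\tdeg_{KF_1}L=\dim\Gamma$ by Theorem \ref{local}. Since $K$ and $F_v$ are linearly disjoint over $\F$, we have $\tdeg_{K(z)}KF_1=\tdeg_FF_1$.

(2) We have $(\Frac\mathbb T)^\tau=F$ by \cite[Lemma 3.3.2]{Papa}, with $Q$ in place of $q$.

(3) Choose $\Psi$ with $\tdeg_{K(z)}L$ minimal, and suppose that $F_1/F$ is not algebraic. This extension is finitely generated, and it is separable because $F_v/F$ is. Let $c$ be a member of a separating transcendence basis. By (1) and Theorem \ref{local}, $L/KF_1$ is separable. So $c$ is transcendental over $K(z)$ and $L/K(z)(c)$ is separable.

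Let $\mathcal Y$ be the $K(z)$-variety with generic point $(\Psi,c)$. The function $T:\mathcal Y\to\mathbb A^1$ is smooth at this point. By Lemma \ref{torsor}, $\Psi^{-1}\mathcal Y$ descends to an $F_v$-scheme on which $T$ is smooth at the rational point $(I_r,c)$. By the implicit function theorem and the density of $F$ in $F_v$, this scheme has an $F_v$-point $(B,a)$ with $a\in F$. Then $(\Psi B,a)$ is a non-generic point of $\mathcal Y$. So the period matrix $\Psi B$ has smaller transcendence degree than $\Psi$, a contradiction.
\end{proof}

\subsection{General embeddings}
\begin{theo}\label{almost}
For almost all $\iota$ we have $\tdeg_kk(\Psi^\iota(\zeta))\ge\dim\Gamma$. If $\Psi$ is normalized, the opposite inequality holds for every $\iota$.
\end{theo}

\begin{proof}
A non-zero relation over $K[z]$ among some entries of $\Psi$ can be divided by a power of $z-\zeta$ so that it remains non-zero at $\zeta$. This proves the second assertion.

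The set $\cI$ is a finite union of orbits $\iota G_K$, and we fix one. For a Zariski closed $Y\subset\GL_r(\Cv)$, let $\mu(Y)$ be the Haar measure of the closed set $\{g\in G_K\mid A_g(\zeta)\in Y\}$. Choose an irreducible $Y$ of smallest dimension with $\mu(Y)>0$. The translates $A_g(\zeta)Y$ all have the same measure, and two distinct ones meet in measure zero. So there are finitely many of them. Their union is closed and contains a right translate of $\{A_g(\zeta)\}$. Hence $\dim Y\ge\dim\Gamma$.

By \eqref{eq_conj}, it follows that $\Psi^{\iota g}(\zeta)$ lies in a given $K$-variety of dimension less than $\dim\Gamma$ only for $g$ in a closed set of measure zero. There are countably many such varieties.
\end{proof}

\begin{coro}\label{lift}
Let $\Psi$ be a rigid analytic trivialization, and suppose that \eqref{eq_gpc} holds for $\iota$. Then every polynomial relation over $\bar k$ among the entries of $\Psi^\iota(\zeta)$ is the value at $t=\theta$ of a relation of the same degree over $\bar k[t]$ among the entries of $\Psi$.
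\end{coro}

\begin{proof}
Enlarge $K$ so that it contains the coefficients of the relation and $\Gamma$ is connected. Let $J_n\subset K[Z]$ be the space of values of the relations of $\Psi$ over $K[z]$ of degree at most $n$. By Proposition \ref{norm} and Theorem \ref{local}, it has codimension $h_\Gamma(n)$ among the polynomials of degree at most $n$. By \eqref{eq_conj} it vanishes on the irreducible variety $\Psi^\iota(\zeta)\Gamma_{\Cv}$, whose Hilbert function is $h_\Gamma$. So $J:=\bigcup J_n$ is the ideal of all polynomials over $K$ vanishing there, and $J_n$ is its part of degree at most $n$. Thus $J$ is a prime ideal of dimension $\dim\Gamma$. It is contained in the ideal of $\Psi^\iota(\zeta)$, which is prime of the same dimension. Hence the two are equal.
\end{proof}

\subsection{Exceptional embeddings}
\begin{prop}\label{drinfeld}
Let $v=t$ and $K=k$. Let $\Psi$ be any period matrix of the motive of the Drinfeld module on which $t$ acts by $\theta X+X^q+(1+\theta)X^{q^2}$. Then $\dim\Gamma=4$, and $\tdeg_kk(\Psi^\iota(\theta))\le3$ for a dense set of $\iota$.
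\end{prop}

\begin{proof}
In the standard basis, the solutions are the vectors $(f,\sigma f)^{\mathrm{tr}}$ with
\begin{equation}\label{eq_dr}
\sigma f+(1+\theta)\sigma^2f=(t-\theta)f .
\end{equation}
They form the rational $t$-adic Tate module. The $j$-invariant $1/(1+\theta)$ is not integral over $\Fq[\theta]$, so there is no complex multiplication. By Pink's open image theorem \cite[Theorem 0.1]{Pink}, the image of $G_k$ is therefore open in $\GL_2(F_v)$.

Successive approximation gives $h\in\Fq\ps{t,\theta}$, without constant term, such that $h=(t-\theta)/(1+(1+\theta)\sigma h)$. Choose $0\ne f\in k_v^{\mathrm{sep}}\ps{t}$ with $\sigma f=hf$. Then $f$ satisfies \eqref{eq_dr}. For any $\iota$ we can therefore write $(f,\sigma f)^{\mathrm{tr}}=\Psi^\iota b$ with $0\ne b\in F_v^2$. In particular $f$ is bounded, and $(\sigma f)(\theta)=h(\theta)f(\theta)=0$.

Every open subgroup of $G_k$ has an open orbit through $b$, so it contains $g$ with $b':=A_g^{-1}b\in F^2$. Then $\Psi^{\iota g}b'=\Psi^\iota b$. So the two entries in the second row of $\Psi^{\iota g}(\theta)$ are linearly dependent over $k$.
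\end{proof}

\section{$t$-motives of Carlitz type}\label{sec_car}
In this section we fix $\iota\in\cI$, regard $\bar k$ as a subfield of $\Cv$, and omit the superscript $\iota$. We extend the valuation $w$ to $\Cv$.

\subsection{A non-vanishing result}
For an integer $a\ge1$, let $\cO_a:=\F_w\ps{z,\pi/z^a}$ be the ring of series $\sum_{m\ge0}f_m\pi^m$ with $f_m\in\F_w\ls{z}$ and $\ord_zf_m\ge-am$. Set
$$\cR:=\bigcup_a\cO_a[1/z\pi],\qquad \cR_0:=\cR\cap\F_w(z)\ls{\pi}.$$
Thus $\cR$ is the field of convergent Laurent series in $\pi$ over $\F_w\ls{z}$. Both fields are $\tau$-stable, and we have $\cB\subset\cR$ and $K(z)\subset\cR_0$. An element of $\cO_a$ can be rearranged as $\sum_{i\in\mathbb Z}c_iz^i$ with $c_i\in K_w$ and $w(c_i)\ge\max(0,-i/a)$. So it can be evaluated at any $\xi\in\Cv$ with $0<w(\xi)<1/a$, and evaluation is a ring homomorphism.

Let $p^e$ be the largest power of $p$ with $\zeta\in K^{p^e}$; we have $e=0$ if $K/k$ is separable. For each $n$, the elements $1,\pi,\dots,\pi^{p^n-1}$ form a basis both of $K$ over $K^{p^n}$ and of $K_w$ over $K_w^{p^n}$. In particular $\zeta^{1/p^e}$ is not a $p$-th power in $K_w$. For $Q^j\ge p^e$ we set
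$$\xi_j:=\zeta^{1/Q^j},\qquad d_j:=Q^j/p^e,\qquad K_j:=K(\xi_j)=K^{1/d_j}.$$
Then $[K_j:K]=[K_w(\xi_j):K_w]=d_j$.

The \textit{height} of a non-zero vector or matrix $\eta$ over a finite extension $K'$ of $K$ is
$$\mathrm{ht}(\eta):=-[K':K]^{-1}\sum_u\min_iu(\eta_i)\deg u .$$
Here $u$ runs over the places of $K'$, and degrees are taken over $\F$. We write $H^0(D)$ for the Riemann--Roch space of a divisor $D$.

\begin{prop}\label{nonvan}
Let $C$ be a matrix over $\cR_0$ whose $s$ rows are linearly independent over $K(z)$, and let $H>0$. If $j$ is large enough, then $\eta\,C(\xi_j)\ne0$ for every non-zero $\eta\in K_j^s$ with $\mathrm{ht}(\eta)\le H$.
\end{prop}

\begin{proof}
After multiplying by a power of $z\pi$, we may assume that $C$ has entries in $\cO_a$. Suppose that $\eta\,C(\xi_j)=0$. We may assume that one coordinate of $\eta$, say $\eta_1$, is $1$. Then all $\eta_i$ lie in $H^0(D_j)$ for an effective divisor $D_j$ of $K_j$ of degree at most $Hd_j$.

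Set $n:=\lceil(1-\frac1{2s})d_j\rceil$. Let $b$ be a positive integer and $\beta:=b\deg w$. Consider the rows $P$ of $s$ polynomials in $z$ of degree less than $n$ with coefficients in $H^0(bw)\subset K$. They form an $\F$-space of dimension at least $sn(\beta-c)$. The $s-1$ elements $P_i(\xi_j)-\eta_iP_1(\xi_j)$ with $i>1$ lie in
$$H^0\bigl(bw+n(\xi_j)_\infty+D_j\bigr)\subset K_j,$$
which has dimension at most $d_j(\beta+c)$. In both estimates $c>0$ is independent of $b$, $j$ and $\eta$. Indeed $n\le d_j$, the pullback of $bw$ has degree $d_j\beta$, and the pole divisor $(\xi_j)_\infty$ has degree $[K:\F(\zeta^{1/p^e})]$. Fix $b$ with $\beta>4sc$. Then $(s-\frac12)(\beta-c)>(s-1)(\beta+c)$. So there is $P\ne0$ with $P(\xi_j)=P_1(\xi_j)\eta$. The vector $PC$ is non-zero and vanishes at $\xi_j$.

Below, $O(1)$ is independent of $j$ and $\eta$. The vector $\pi^bPC$ is a linear combination of finitely many fixed vectors over $\F_w(z)\ps{\pi}$, with coefficients in $\F[z]$ of degree less than $n$. On the $F$-span of these fixed vectors, the $\pi$-adic order takes only finitely many values. So $\pi^bPC$ has an entry
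$$f=f_m\pi^m+f_{m+1}\pi^{m+1}+\cdots=\sum_ic_iz^i\in\cO_a$$
with $f_m\ne0$ and $m=O(1)$. The coefficient $f_m$ is a combination, with the same polynomial coefficients, of rational functions from a fixed finite set. Hence $\nu:=\ord_zf_m\le n+O(1)$. We have $w(c_i)\ge m$ for all $i$, and $w(c_\nu)=m$.

Put $\epsilon:=w(\xi_j)=w(\zeta)/Q^j$. Let $i_-\le i_+$ be the smallest and the largest index at which $w(c_i)+i\epsilon$ is minimal. Then $i_+\le\nu$, and the minimum is at most $m+\nu\epsilon\le O(1)$. Since $w(c_i)\ge-i/a$, we get $-i_-(1/a-\epsilon)\le O(1)$. Therefore, for large $j$,
$$i_+-i_-\le n+O(1)<d_j .$$
By Weierstrass preparation, the zeros of $f$ of valuation $\epsilon$ are the roots of a polynomial over $K_w$ of degree $i_+-i_-$. But $\xi_j$ is such a zero and has degree $d_j$ over $K_w$. This is a contradiction.
\end{proof}

\subsection{Positive $\varphi$-modules}
Let $L$ be a $\tau$-stable field with $K(z)\subset L\subset\cR$. Here a \textit{$\varphi$-module} over $L$ is an $L$-vector space with a $\tau$-semilinear map $\varphi$.

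\begin{defi}
A finite-dimensional $\varphi$-module is \textit{positive} if it has a filtration by submodules in which each quotient has a basis consisting of one vector $y$ with $\varphi y=\delta^my$ for some $m>0$.
\end{defi}

Submodules, quotients, extensions and scalar extensions of positive modules are positive. So every finite-dimensional module has a largest positive submodule, and the quotient by it has no non-zero positive submodule. By Lemma \ref{omega}, the module $(L,\tau)$ is not positive.

\begin{lemm}\label{rational}
Let $V$ be a finite-dimensional $\varphi$-module over $\cR_0$, and $N'$ its largest positive submodule. Then every positive submodule of $\cR\otimes V$ lies in $\cR\otimes N'$.
\end{lemm}

\begin{proof}
We may assume $N'=0$. If the assertion fails, there is a non-zero $y\in\cR\otimes V$ with $\varphi y=\delta^my$ and $m>0$. In coordinates this reads $y=\tau(y)B$ for a matrix $B$ over $\cR_0$.

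Take an $F$-linear map $\ell:F_v\to F$. Extend it $\F_w$-linearly to $\F_w\ls{z}=\F_w\otimes_\F F_v$, and then apply it to the coefficient of each power of $\pi$. The resulting map $\F_w\ls{z}\ls{\pi}\to\F_w(z)\ls{\pi}$ is $\F_w(z)\ls{\pi}$-linear and commutes with $\tau$. For a suitable $\ell$, the vector $y':=\ell(y)$ is non-zero, and $y'=\tau(y')B$.

We show that $y'$ converges. Choose $n$ such that the entries of $B':=\pi^{(Q-1)n}B$ have positive $\pi$-adic order. Write $y'=y_0+\pi^ny_1$, where $y_0$ is a Laurent polynomial and $y_1$ a power series in $\pi$. Then
$$y_1=\tau(y_1)B'+y_2,\qquad y_2:=\pi^{-n}(\tau(y_0)B-y_0).$$
The entries of $y_2$ lie in $\cR$, and by the first equation they have non-negative $\pi$-adic order. For large $a$, the entries of $B'$ and of $z^ay_2$ lie in $\cO_a$. This ring is $\tau$-stable and $\pi$-adically closed. Iterating the equation thus shows that $z^ay_1$ has entries in $\cO_a$. Hence $y'\in V$ spans a positive submodule, a contradiction.
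\end{proof}

\subsection{The unipotent part}
Let $M$ be of Carlitz type. Write $a^{\bn}:=\mathrm{diag}(a^{n_1},\dots,a^{n_r})$. Let $\cU$ be the group of matrices $(u_{ij})$ with $u_{ii}=1$, and $u_{ij}=0$ whenever $i\ne j$ and $n_i\le n_j$. Conjugation by $a^\bn$ multiplies $u_{ij}$ by $a^{n_i-n_j}$. It follows that $\Theta=U\delta^\bn$ with $U\in\cU(K[z])$. For $x\in\cU(\ks\ls{z})$, the matrix $x\Omega^\bn$ is a period matrix if and only if
\begin{equation}\label{eq_x}
\tau x=U\delta^\bn x\delta^{-\bn}.
\end{equation}
Such an $x$ exists, since we can solve for $x_{ij}$ by induction on $n_i-n_j$.

Let $X$ be the generic element of $\cU$, and give its variable $X_{ij}$ the \textit{weight} $n_i-n_j>0$. For a $\tau$-stable ring $R\supset K[z]$, define $\varphi$ on $R[X]$ by
$$(\varphi f)(X):=f^\tau(U\delta^\bn X\delta^{-\bn}).$$
Then $\tau(f(x))=(\varphi f)(x)$. Fix $m$, and let $V_R$ be the module of polynomials of weight at most $m$. The monomials identify it with $R^s$, and
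\begin{equation}\label{eq_phi}
\varphi(P)=\tau(P)\Theta',\qquad \Theta'=U'\Delta .
\end{equation}
Here $U'\in\GL_s(K[z])$ is the matrix of $f(X)\mapsto f(UX)$, which changes each monomial only by terms of lower weight. The diagonal matrix $\Delta$ multiplies a monomial of weight $i$ by $\delta^i$. Thus $\Theta'$ is a system, and the monomials in $x$ of weight at most $m$ form a solution of it. In particular $x$ is bounded.

The only monomial of weight $0$ is $1$. So $V_L/L\cdot1$ is positive for every field $L$ as above, and
\begin{equation}\label{eq_pos}
\text{a submodule of $V_L$ is positive if and only if it does not contain $1$.}
\end{equation}
Let $\fn$ be the sum of all positive submodules of $K(z)[X]$. It is $\varphi$-stable and does not contain $1$. It is an ideal, because the tensor product of a positive module with $V_{K(z)}$ is positive for every $m$.

\begin{prop}\label{unip}
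Every solution $x$ of \eqref{eq_x} satisfies
$$\tdeg_KK(x(\zeta))\ge\dim K(z)[X]/\fn .$$
\end{prop}

\begin{proof}
Let $\mathfrak b\subset K[X]$ be the ideal of relations of $x(\zeta)$. By the growth of Hilbert functions, it suffices to prove for each $m$ that
\begin{equation}\label{eq_hilb}
\dim_K\{f\in\mathfrak b\mid f\text{ has weight}\le m\}\le\dim_{K(z)}(\fn\cap V_{K(z)}).
\end{equation}

\textit{Step 1.} Set $N:=\{P\in V_\cB\mid P(x)=0\}$. This is a $\varphi$-stable direct summand of $V_\cB$ whose span over $\Frac\cB$ does not contain $1$. So $\cR N$ is positive by \eqref{eq_pos}. Let $N'$ be the largest positive submodule of $V_{\cR_0}$, and choose a matrix $C$ over $\cR_0$ with left kernel $N'$. By Lemma \ref{rational} we have $NC=0$. Set
$$S:=\{P\in K[z]^s\mid PC=0\}=N'\cap V_{K[z]} .$$
This is a $\varphi$-stable direct summand of $V_{K[z]}$. Since $1\notin N'$, we have $S\subset\fn$ by \eqref{eq_pos}.

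For $j\ge1$, let $N_j$ and $S_j$ be the $K_w$-spans of the vectors $(\tau^jP)(\zeta)$ for $P\in N$ and $P\in S$, respectively. Since $N$ and $S$ are direct summands, these spaces have dimensions $\rank N$ and $\rank S$. The matrix $B_j:=(\tau^j\Theta')(\zeta)$ lies in $\GL_s(K)$, because $(\tau^j\delta)(\zeta)\ne0$. So \eqref{eq_phi} gives
\begin{equation}\label{eq_prop}
N_{j+1}B_j=N_j,\qquad S_{j+1}B_j=S_j\qquad(j\ge1).
\end{equation}

\textit{Step 2.} We claim that $K^s\cap N_1\subset S_1$. Suppose not, and fix $j_0\ge1$ with $Q^{j_0}\ge p^e$. By \eqref{eq_prop} there is a vector in $K^s\cap N_{j_0}$ outside $S_{j_0}$. The space $N_{j_0}$ is spanned by vectors over $K_w^{p^e}$. So it contains the components of this vector with respect to the basis $1,\pi,\dots,\pi^{p^e-1}$. One of these components, $\rho_{j_0}\in(K^{p^e})^s$, lies outside $S_{j_0}$.

Define $\rho_{j+1}:=\rho_jB_j^{-1}$ for $j\ge j_0$. Then $\rho_j\in N_j\setminus S_j$, and its entries lie in $K^{p^e}$. Since $\mathrm{ht}(B_j^{-1})=O(Q^j)$, we have $\mathrm{ht}(\rho_j)=O(Q^j)$. Let $\eta_j\in K_j^s$ be the entrywise $Q^j$-th root of $\rho_j$. Its height is bounded. The $Q^j$-th root of $(\tau^jP)(\zeta)$ is $P(\xi_j)$. Hence $\eta_j$ lies in the $\Cv$-span of the values of $N$ at $\xi_j$, but not in that of the values of $S$. In particular $\eta_jC(\xi_j)=0$ for large $j$.

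Choose $B\in\GL_s(K[z])$ whose first rows form a basis of $S$. Then $BC=\left(\begin{smallmatrix}0\\C'\end{smallmatrix}\right)$, and the rows of $C'$ are linearly independent over $K(z)$. The last $s-\rank S$ coordinates of $\eta_jB(\xi_j)^{-1}$ form a non-zero vector $\eta_j'$ over $K_j$ of bounded height, and $\eta_j'C'(\xi_j)=0$. This contradicts Proposition \ref{nonvan}, and the claim follows.

\textit{Step 3.} Let $f\in\mathfrak b$ have weight exactly $i\le m$, and let $f^{\mathrm{top}}$ be its part of weight $i$. Apply Theorem \ref{crit}(1) to the monomials in $x$ of weight at most $i$. We get $P\in N$ of weight at most $i$ whose value at $z=\zeta$ is $f$. The vector
$$P':=\delta^iP\,\Theta'^{-1}=(\delta^iP\Delta^{-1})\,U'^{-1}$$
has entries in $\cB$, and its value at $\zeta$ is $f^{\mathrm{top}}U'(\zeta)^{-1}\in K^s$. The $\cB$-span of $\tau(N)$ is a direct summand of $V_\cB$, and $\Theta'$ maps it onto a submodule of $N$ of full rank. So this span contains $P'$, and $P'(\zeta)\in K^s\cap N_1\subset S_1$.

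The part of highest weight of $P'(\zeta)$ is $f^{\mathrm{top}}$. Thus every part of highest weight which occurs in the space on the left of \eqref{eq_hilb} also occurs in $S_1$. The left side is therefore at most $\dim S_1=\rank S$. Since $S\subset\fn$, this proves \eqref{eq_hilb}.
\end{proof}

\subsection{The full period matrix}
\begin{theo}\label{every}
Let $M$ be of Carlitz type. For every period matrix $\Psi$ and every $\iota\in\cI$ we have $\tdeg_kk(\Psi^\iota(\zeta))\ge\dim\Gamma$. Equality holds if $\Psi$ is normalized.
\end{theo}

\begin{proof}
The last assertion follows from the first and Theorem \ref{almost}. If $n_r=0$, then $\Gamma$ is trivial. So we assume $n_r>0$.

Let $Y$ be a variable with $\varphi Y=\delta Y$. Then $\varphi(XY^\bn)=\Theta XY^\bn$. So the kernel of the homomorphism
$$K(z)[Z,1/\det Z]\to(K(z)[X]/\fn)[Y^{\pm1}],\qquad Z\mapsto XY^\bn,$$
is a proper ideal to which Lemma \ref{torsor} applies. Hence
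\begin{equation}\label{eq_dim}
\dim\Gamma\le\dim K(z)[X]/\fn+1 .
\end{equation}

After a permutation of its columns, any element of $\GL_r(F_v)$ is the product of an element of $\cU(F_v)$ and a block upper triangular matrix. The blocks here are given by the distinct values of the $n_i$. So we may assume that $\Psi=x\Omega^\bn b$, where $x$ solves \eqref{eq_x} and $b\in\GL_r(F_v)$ is block upper triangular. Let $y=c\,\Omega^{n_r}$, with $c\in F_v^\times$, be a non-zero entry of the last row of $\Omega^\bn b$. The two factors of a block LU-decomposition are rational functions of their product. Hence
$$K(x(\zeta),y(\zeta))\subset K(\Psi(\zeta)).$$

By Lemma \ref{omega}, choose $g\in D_\iota$ with $\chi(g)$ of infinite order. Then $g(x\Omega^\bn)=x\Omega^\bn A$ with $A\in\cU(F_v)\chi(g)^\bn$. The diagonal blocks of $A$ are distinct scalars, so $A=u\chi(g)^\bn u^{-1}$ for some $u\in\cU(F_v)$. Define $x'$ by $x'\Omega^\bn=x\Omega^\bn u$. It solves \eqref{eq_x} and is fixed by $g$. Consequently $g^j(x,y)$ is obtained from
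$$\bigl(x'\,Y^\bn u^{-1}Y^{-\bn},\ cY^{n_r}\bigr)$$
by putting $Y=\chi(g)^j\Omega$. This expression is a polynomial in $Y$, and it equals $(x',0)$ at $Y=0$.

A relation over $K$ of $(x(\zeta),y(\zeta))$ holds for the value of every $g^j(x,y)$. So it holds for infinitely many values of $Y$, and hence for $Y=0$. Thus $(x'(\zeta),0)$ is a specialization of $(x(\zeta),y(\zeta))$ over $K$. It is a proper specialization, since $y(\zeta)\ne0$ by Lemma \ref{conv}. Therefore
$$\tdeg_KK(\Psi(\zeta))\ge\tdeg_KK(x'(\zeta))+1\ge\dim\Gamma$$
by Proposition \ref{unip} and \eqref{eq_dim}.
\end{proof}

\section{Algebraic independence of $v$-adic logarithms}\label{sec_log}
Let $\Psi$ be a rigid analytic trivialization of $M$. The inverse transpose $\Psi'$ of $\sigma\Psi$ satisfies $\sigma^{-1}\Psi'=\Phi^{\mathrm{tr}}\Psi'$, and the entries of $\Psi'|_{t=\theta}$ in $\mathbb C_\infty$ are the $\infty$-adic periods. By \cite[Theorem 5.2.2]{Papa}, their transcendence degree over $k$ is $\tdeg_{k(t)}k(t)(\Psi)$. This is $\dim\Gamma$ by Proposition \ref{norm}. Theorem \ref{main} thus gives the following.

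\begin{coro}\label{compare}
The entries of $\Psi^\iota(\zeta)$ and the $\infty$-adic periods of $M$ have the same transcendence degree over $k$, for every $v$ and almost all $\iota$. If $M$ is of Carlitz type, this holds for all $\iota$.
\end{coro}

The matrices attached to multizeta values in \cite{AnTh} and to multiple polylogarithms in \cite{Chang} become of Carlitz type after transposing them and reversing the order of the basis. So the $\infty$-adic transcendence degrees known for their period matrices carry over to every finite place. We make this explicit for logarithms. Let $\Fq[t]$ act on $\bar k$ through the Carlitz module, so that $t\cdot\alpha=\theta\alpha+\alpha^q$.

\begin{coro}\label{logs}
Let $\alpha_1,\dots,\alpha_m\in\bar k$ be linearly independent over $\Fq[t]$. Take any unit $\Omega$ and any elements $\cL_1,\dots,\cL_m$ of $\bar k[t]_v$ such that
$$\sigma\Omega=(t-\theta)\Omega,\qquad\sigma\cL_j=(t-\theta)\cL_j+\alpha_j .$$
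Then for every $\iota\in\cI$, the values $\Omega^\iota(\zeta),\cL_1^\iota(\zeta),\dots,\cL_m^\iota(\zeta)$ of their components at $\lambda$ are algebraically independent over $\bar k$.
\end{coro}

\begin{proof}
The motive with $\Phi=\left(\begin{smallmatrix}1&0\\ \alpha&(t-\theta)I_m\end{smallmatrix}\right)$ is of Carlitz type and has the period matrix $\left(\begin{smallmatrix}1&0\\ \cL&\Omega I_m\end{smallmatrix}\right)$. By Theorem \ref{every} it suffices to show that $\dim\Gamma=m+1$.

Let $\exp$ be the Carlitz exponential on $\mathbb C_\infty$, let $u_0$ be the Carlitz period, and choose $u_j$ with $\exp u_j=\alpha_j$. The elements $u_0,\dots,u_m$ are linearly independent over $k$ and have algebraic exponentials. So they are algebraically independent by \cite[Theorem 1.2.6]{Papa}. The Anderson generating functions $f_j:=\sum_{i\ge0}\exp(u_j/\theta^{i+1})t^i\in\mathbb T$ satisfy
$$\sigma f_j=(t-\theta)f_j+\exp u_j,\qquad(\sigma f_j)|_{t=\theta}=\exp u_j-u_j .$$
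Hence $f_0,\dots,f_m$ are algebraically independent over $\bar k(t)$. Used in place of $\Omega,\cL_1,\dots,\cL_m$, they give a rigid analytic trivialization. So $\dim\Gamma=m+1$ by Proposition \ref{norm}.
\end{proof}

\begin{rema}
For $v=t$, the value $\cL_j^\iota(\theta)$ is $\sum_{i\ge0}e_i\theta^i$, where $(e_i)$ is any sequence in $\Cv$ with $\theta e_0+e_0^q=\iota(\alpha_j)$ and $\theta e_{i+1}+e_{i+1}^q=e_i$. Corollary \ref{logs} does not follow from the local statement, Theorem \ref{main}(1). Indeed, the logarithm shows that the formal Carlitz module $\theta^2\Fq\ps{\theta}$ is free of rank one over $\Fq\ps{t}$. So if all $\alpha_j$ lie in $\theta^2\Fq[\theta]$, their local Kummer classes are proportional over $F_v$, and $\dim\Gamma_\iota\le2$ however large $m$ is.
\end{rema}

\end{document}
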